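\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage[headheight=18pt, top=20mm, bottom=20mm, left=22mm, right=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The sharp Hausdorff--Young inequality in the Dunkl setting]
{The sharp Hausdorff--Young inequality\\ in the Dunkl setting: invariant functions\\ on classical root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

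\begin{abstract}
Let $\mathcal F$ be the Dunkl transform associated with a root system of type $A$, $B$, or $D$, of arbitrary rank, and with a nonnegative multiplicity function which is at least $1/2$ on the roots $\pm e_i\pm e_j$. For every $1<p<2$, the norm of $\mathcal F:L^p\to L^q$, $q=p/(p-1)$, is determined on the functions invariant under the reflection group. For the natural normalization of the Dunkl measure it equals the Babenko--Beckner constant
\[
   \big(p^{1/p}q^{-1/q}\big)^{\mathbf N/2},
\]
where $\mathbf N$ is the homogeneous dimension, and it is attained exactly at the invariant Gaussians. For the same class of functions we obtain complex hypercontractivity, the sharp entropic uncertainty principle, and a range of sharp Young inequalities. The proof lifts the problem to random Jacobi matrices. There the transform factors into one-dimensional Fourier and Hankel transforms, which can be estimated one after another without loss.
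\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mathcal R$ be a normalized root system in $\RR^N$, with reflection group $G$ and multiplicity function $k\geq0$. We write $dw$ for the Dunkl measure, $\mathbf N$ for its homogeneous dimension, $\mathcal F$ for the Dunkl transform, and $\mathbf c_k=\int e^{-\|\x\|^2/2}\,dw(\x)$. A large part of real-variable Fourier analysis is now available in this setting. It includes the theory of Hardy spaces, developed in \cite{ADzH} for $p=1$, and described by Coifman--Weiss-type atoms for all $0<p\leq1$ by Dziuba\'nski and Hejna-\L y\.zwa \cite{DzHL}. Such results show that Dunkl analysis behaves like Fourier analysis in dimension $\mathbf N$, up to unspecified constants. It is natural to ask whether the analogy is exact, and the first operator to test is $\mathcal F$ itself.

Its norm is known at two points. The Plancherel theorem \cite{D5,dJ1} gives the norm $1$ on $L^2(dw)$, and R\"osler's positivity theorem \cite{R99} gives the norm $\mathbf c_k^{-1}$ from $L^1(dw)$ to $L^\infty$. By interpolation, the norm from $L^p(dw)$ to $L^q(dw)$ is at most $\mathbf c_k^{1/q-1/p}$ when $1<p<2$ and $1/p+1/q=1$. Testing on Gaussians suggests the stronger inequality
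\begin{equation}\label{eq:HY}
   \|\mathcal Ff\|_{L^q(dw)}\leq \mathbf c_k^{1/q-1/p}K_p^{\mathbf N}\|f\|_{L^p(dw)},
   \qquad K_p=\big(p^{1/p}q^{-1/q}\big)^{1/2}.
\end{equation}

For $k\equiv0$, inequality \eqref{eq:HY} was proved by Babenko \cite{Babenko} for even integers $q$ and by Beckner \cite{Beckner} in general. Lieb \cite{Lieb} showed that only Gaussians are extremal. For radial functions, \eqref{eq:HY} is an inequality for the Hankel transform, which goes back to Fitouhi \cite{Fitouhi}, and the Dunkl transform on the real line was studied by Bouzeffour \cite{Bouzeffour}. In higher rank there is a discrete set of multiplicities for which the Dunkl transform of $G$-invariant functions is a Euclidean Fourier transform on a space of matrices (see \cite{dJ2}), so that Beckner's theorem applies. For the systems $A_{n-1}$ with $n\geq4$ these are $k=\frac12,1,2$. To our knowledge, apart from these geometric cases, \eqref{eq:HY} was not known for invariant functions on any irreducible root system of rank at least two with $k\not\equiv0$, for any $1<p<2$.

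In this paper we prove \eqref{eq:HY} for invariant functions on all the classical root systems, for a continuous range of multiplicities and for all $p$. We use the standard realizations
\begin{gather*}
 A_{n-1}=\{e_i-e_j:i\neq j\},\qquad D_n=\{\pm e_i\pm e_j:i\neq j\},\\
 B_n=\{\pm e_i\pm e_j:i\neq j\}\cup\{\pm\sqrt2e_i\},
\end{gather*}
where $1\leq i,j\leq n$. As normalized root systems, $C_n=B_n$ and $A_1=B_1$.

\begin{definition}\label{def:admissible}
The pair $(\mathcal R,k)$, with $k\geq0$, is called admissible if every irreducible component of $\mathcal R$ is of type $A_{n-1}$ $(n\geq3)$, $B_n$ $(n\geq1)$, or $D_n$ $(n\geq4)$, and $k\geq\frac12$ on its roots of the form $\pm e_i\pm e_j$. No further condition is imposed on the roots $\pm\sqrt2e_i$.
\end{definition}

By a \emph{Gaussian} we mean a function $c\exp(-\langle S\x,\x\rangle+\langle\mathbf b,\x\rangle)$, where $c\in\CC\setminus\{0\}$, $\mathbf b\in\CC^N$, and $S$ is a real positive definite symmetric matrix. Our main result is the following.

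\begin{theorem}\label{teo:main}
Let $(\mathcal R,k)$ be admissible, $1<p<2$, and $1/p+1/q=1$. Then \eqref{eq:HY} holds for every $G$-invariant $f\in L^p(dw)$. For $f\neq0$, equality holds if and only if $f$ is a $G$-invariant Gaussian.
\end{theorem}

Thus, if $\mathcal R$ is irreducible and spans $\RR^N$, the extremal functions are $ce^{-a\|\x\|^2}$, $a>0$. For a function $\rho\geq0$ put $h(\rho)=-\int\rho\log\rho\,dw$, and let $f*g=\mathbf c_k\mathcal F^{-1}(\mathcal Ff\cdot\mathcal Fg)$ be the Dunkl convolution.

\begin{corollary}\label{coro:main}
Let $(\mathcal R,k)$ be admissible and let $f,g\in\mathcal S(\RR^N)$ be $G$-invariant.
\begin{enumerate}
\item[(i)] If $\|f\|_{L^2(dw)}=1$, then
\[
  h(|f|^2)+h(|\mathcal Ff|^2)\geq2\log\mathbf c_k+\mathbf N(1-\log2).
\]
\item[(ii)] If $1<p_1,p_2\leq2\leq r<\infty$, $1/p_1+1/p_2=1+1/r$, and $r'=r/(r-1)$, then
\[
  \|f*g\|_{L^r(dw)}\leq(K_{p_1}K_{p_2}K_{r'})^{\mathbf N}\|f\|_{L^{p_1}(dw)}\|g\|_{L^{p_2}(dw)}.
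\]
\end{enumerate}
In both inequalities equality is attained at suitable Gaussians.
\end{corollary}

As in Beckner's work, \eqref{eq:HY} is a case of an inequality for the Mehler operator. For a polynomial $F$ and $\omega\in\CC$, set
\begin{equation}\label{eq:Mehler}
   M_\omega F(\x)=\big(e^{(1-\omega^2)\Delta_k/2}F\big)(\omega\x),
   \qquad d\gamma(\x)=\mathbf c_k^{-1}e^{-\|\x\|^2/2}\,dw(\x),
\end{equation}
where $\Delta_k$ is the Dunkl Laplacian. For $k\equiv0$ the next theorem is due to Weissler \cite{Weissler} and Epperson \cite{Epperson}. The exponents in it need not be conjugate.

\begin{theorem}\label{teo:hyper}
Let $(\mathcal R,k)$ be admissible, $1<p\leq q<\infty$, and let $\omega\in\CC$ satisfy
\begin{equation}\label{eq:W}
  (q-1)(\re\omega\zeta)^2+(\im\omega\zeta)^2\leq(p-1)(\re\zeta)^2+(\im\zeta)^2
  \qquad\text{for all }\zeta\in\CC.
\end{equation}
Then $\|M_\omega F\|_{L^q(d\gamma)}\leq\|F\|_{L^p(d\gamma)}$ for every $G$-invariant polynomial $F$.
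\end{theorem}

The Euclidean proofs for general $p$ use the product structure and the rotation invariance of the Gaussian measure. The measure $\gamma$ has neither property. We recover a substitute for the first one on a larger space. Following Dumitriu and Edelman \cite{DE}, we view $\gamma$ as the law of the spectrum of a random Jacobi matrix. Deleting the first row and column leaves a smaller matrix of the same kind and a vector with independent Bessel coordinates. The key observation is that $M_\omega$ factors accordingly. The two factors do not act on disjoint sets of variables, because both of them move the direction of the vector. However, the variables which they leave fixed are independent, and this is enough for Minkowski's inequality (see Proposition~\ref{prop:lift}). Dunkl translations play no role in the argument.

\begin{rem}
We do not settle \eqref{eq:HY} in full generality. Our argument does not cover non-invariant functions, multiplicities $0<k(\pm e_i\pm e_j)<\frac12$, or the remaining dihedral and exceptional root systems. The restriction on $k$ enters only through the dimension $2k$ of the Bessel coordinates, which has to be at least $1$.
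\end{rem}

Section~\ref{sec:prelim} contains the necessary Dunkl analysis and the passage from $\mathcal F$ to $M_\omega$. Section~\ref{sec:aux} treats tensor products and the one-dimensional inequalities. The factorization is established in Section~\ref{sec:models}. We prove the inequalities in Section~\ref{sec:proof} and find the extremal functions in Section~\ref{sec:extremal}.

\section{Dunkl analysis}\label{sec:prelim}

\subsection{Dunkl operators and the Dunkl transform}
The facts in this subsection can be found in \cite{Dunkl,D5,dJ1,R98,R99}. The roots satisfy $\|\alpha\|^2=2$, and $\sigma_\alpha$ is the reflection in $\alpha^\perp$. We have
\[
  dw(\x)=\prod_{\alpha\in\mathcal R}|\langle\x,\alpha\rangle|^{k(\alpha)}\,d\x,
  \qquad \mathbf N=N+\sum_{\alpha\in\mathcal R}k(\alpha).
\]
The Dunkl operators
\[
  T_jf(\x)=\partial_jf(\x)+\sum_{\alpha\in\mathcal R}\frac{k(\alpha)}2\,\alpha_j\,
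  \frac{f(\x)-f(\sigma_\alpha\x)}{\langle\alpha,\x\rangle}
\]
commute, are skew-symmetric with respect to $dw$, and are homogeneous of degree $-1$ on polynomials. The Dunkl Laplacian $\Delta_k=\sum_jT_j^2$ commutes with $G$ and satisfies $[\Delta_k,x_j]=2T_j$.

The Dunkl kernel $E(\cdot,\y)$ is the analytic solution of $T_jf=y_jf$, $1\leq j\leq N$, with $f(0)=1$. It is entire in both variables, and $|E(\z,\y)|\leq e^{\|\z\|\|\y\|}$ for $\z\in\CC^N$, $\y\in\RR^N$. The Dunkl transform is
\[
   \mathcal Ff(\xi)=\mathbf c_k^{-1}\int_{\RR^N}f(\x)E(\x,-i\xi)\,dw(\x).
\]
It satisfies $\mathcal F(T_jf)=i\xi_j\mathcal Ff$ and fixes the function $g_0(\x)=e^{-\|\x\|^2/2}$. For a polynomial $F$, $t>0$, and $\z\in\CC^N$,
\begin{equation}\label{eq:heat}
  e^{t\Delta_k}F(\z)=\mathbf c_k^{-1}(2t)^{-\mathbf N/2}\int_{\RR^N}
  e^{-(\langle\z,\z\rangle+\|\y\|^2)/4t}E\Big(\z,\frac{\y}{2t}\Big)F(\y)\,dw(\y).
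\end{equation}
Here and below $\langle\cdot,\cdot\rangle$ is bilinear.

\subsection{The Mehler operator}
The identities
\[
 e^{-\Delta_k/2}(x_jP)=(x_j-T_j)e^{-\Delta_k/2}P,\qquad -T_j(Pg_0)=(x_jP-T_jP)g_0
\]
give, by induction on the degree of the polynomial $P$,
\begin{equation}\label{eq:Rodrigues}
   (e^{-\Delta_k/2}P)\,g_0=P(-T)g_0 .
\end{equation}
Let $P$ be homogeneous of degree $m$. By \eqref{eq:Rodrigues} and skew-symmetry, $e^{-\Delta_k/2}P$ is orthogonal in $L^2(d\gamma)$ to all polynomials of lower degree. By \eqref{eq:Mehler} and homogeneity, it is an eigenfunction of $M_\omega$ with eigenvalue $\omega^m$. This proves the following description of $M_\omega$, which refers only to the measure $\gamma$.

\begin{lemma}\label{lem:Mehler}
If an invariant polynomial $F$ of degree $m$ is orthogonal in $L^2(d\gamma)$ to all invariant polynomials of lower degree, then $M_\omega F=\omega^mF$.
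\end{lemma}

We refer to the choice
\begin{equation}\label{eq:Fourier_case}
  1<p<2,\qquad q=\frac p{p-1},\qquad\omega=-i\sqrt{p-1}
\end{equation}
as the \emph{Fourier case}. In this case \eqref{eq:W} holds with equality.

\begin{lemma}\label{lem:reduction}
In the Fourier case, let $F$ be a nonzero polynomial and $f(\x)=F(\sqrt p\,\x)g_0(\x)$. Then
\begin{equation}\label{eq:transfer}
  \mathcal Ff(\xi)=M_\omega F(\sqrt q\,\xi)\,g_0(\xi),\qquad
  \frac{\|\mathcal Ff\|_{L^q(dw)}}{\|f\|_{L^p(dw)}}
  =\mathbf c_k^{1/q-1/p}K_p^{\mathbf N}\,\frac{\|M_\omega F\|_{L^q(d\gamma)}}{\|F\|_{L^p(d\gamma)}}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Rodrigues}, $\mathcal F(Pg_0)(\xi)=(e^{\Delta_k/2}P)(-i\xi)g_0(\xi)$ for every polynomial $P$. Hence $\mathcal Ff(\xi)=(e^{p\Delta_k/2}F)(-i\sqrt p\,\xi)g_0(\xi)$. This is the first identity, since $1-\omega^2=p$ and $\omega\sqrt q=-i\sqrt p$. The second follows from $\|f\|^p_{L^p(dw)}=\mathbf c_kp^{-\mathbf N/2}\|F\|^p_{L^p(d\gamma)}$ and the same formula for $\mathcal Ff$ and $q$.
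\end{proof}

The measure $\gamma$ has exponential moments, so invariant polynomials are dense among the invariant functions in $L^p(d\gamma)$. Therefore \eqref{eq:transfer} extends by continuity to all such functions $F$. In the Fourier case it gives, for real $t<1/(2p)$,
\begin{equation}\label{eq:Gauss_image}
  M_\omega\big(e^{t\|\cdot\|^2}\big)=c\,e^{t^*\|\cdot\|^2},
  \qquad\text{where }c\neq0,\quad(1-2pt)(1-2qt^*)=1.
\end{equation}
Note that $t\mapsto t^*$ is injective. For $N=1$, $k\equiv0$, and $b\in\CC$, it gives in the same way
\begin{equation}\label{eq:Gauss_image2}
  M_\omega\big(e^{tx^2+bx}\big)=c\,e^{t^*x^2+b^*x},
  \qquad\text{where }c\neq0,\quad b^*=\frac{\omega b}{1-2pt}.
\end{equation}

\section{Auxiliary estimates}\label{sec:aux}

In Sections~\ref{sec:aux} and~\ref{sec:models} we fix $1<p\leq q<\infty$ with $q\geq2$, and $\omega\neq0$ satisfying \eqref{eq:W}. All norms there are taken with respect to probability measures. The symbol $L^p(v)$ refers to integration in the variable $v$ against its law.

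\subsection{Filtered algebras}
Consider a family of real random variables with finite moments of all orders. Assign to each of them a positive integer degree, each degree being used finitely many times. Let $\mathcal A$ be the unital complex algebra which they generate, and let $\mathcal A_{\leq m}$ be the span of the monomials of total degree at most $m$. We call $\mathcal A$ a \emph{filtered algebra}. Put
\[
  \mathcal H_m(\mathcal A)=\mathcal A_{\leq m}\ominus\mathcal A_{\leq m-1},
  \qquad M_{\mathcal A}F=\omega^mF\quad\text{for }F\in\mathcal H_m(\mathcal A),
\]
where the orthogonal complement is taken in $L^2$ and $\mathcal A_{\leq-1}=\{0\}$.

\begin{definition}
A filtered algebra $\mathcal A$ is hypercontractive if $\|M_{\mathcal A}F\|_q\leq\|F\|_p$ for all $F\in\mathcal A$. Then $M_{\mathcal A}$ extends to the closure of $\mathcal A$ in $L^p$. An element $F$ of this closure, possibly zero, is called extremal if $\|M_{\mathcal A}F\|_q=\|F\|_p$.
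\end{definition}

Two algebras in one variable $z\in\RR$ will be our building blocks. The \emph{Hermite algebra} $\mathcal G$ is $\CC[z]$ with the standard Gaussian measure. For $\delta\geq1$, let $\gamma_\delta$ be the probability measure with density proportional to $|z|^{\delta-1}e^{-z^2/2}$, so that $z^2$ has the law $\chi^2_\delta$. The \emph{Bessel algebra} $\mathcal B_\delta$ is $\CC[z^2]$ with the measure $\gamma_\delta$. Both carry the usual degree. By Lemma~\ref{lem:Mehler}, their operators are those of \eqref{eq:Mehler} with $N=1$, and with $\mathbf N=1$ and $\mathbf N=\delta$, respectively.

\begin{lemma}[cf.~\cite{Beckner,Lieb}]\label{lem:tensor}
Let $\mathcal A_1,\mathcal A_2$ be hypercontractive algebras of functions of independent variables $v_1,v_2$. Then $\mathcal A_1\otimes\mathcal A_2$ is hypercontractive.

In the Fourier case, suppose in addition that $\mathcal A_1$ is the algebra of invariant polynomials of a root system with its measure $\gamma$, and that all its extremals have the form $ce^{t\|v_1\|^2}$, $t\in\RR$. Then every extremal of $\mathcal A_1\otimes\mathcal A_2$ has the form $e^{t\|v_1\|^2}F_2(v_2)$, where $F_2$ is extremal for $\mathcal A_2$.
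\end{lemma}

\begin{proof}
We have $\mathcal H_m(\mathcal A_1\otimes\mathcal A_2)=\bigoplus_i\mathcal H_i(\mathcal A_1)\otimes\mathcal H_{m-i}(\mathcal A_2)$. So the operator of the product is $M=M_{\mathcal A_1}\otimes M_{\mathcal A_2}$. With $H=(M_{\mathcal A_1}\otimes I)F$, Minkowski's inequality gives
\[
 \|MF\|_q\leq\big\|\|H\|_{L^p(v_2)}\big\|_{L^q(v_1)}
 \leq\big\|\|H\|_{L^q(v_1)}\big\|_{L^p(v_2)}\leq\|F\|_p .
\]
These inequalities extend to the closure in $L^p$. Let $F$ be extremal. Equality in the last step shows that $F=c(v_2)e^{t(v_2)\|v_1\|^2}$. Since $p<q$, equality in Minkowski's inequality shows that $|H|$ is a function of $v_1$ times a function of $v_2$. By \eqref{eq:Gauss_image}, $t(v_2)$ is almost everywhere constant on the set where $c(v_2)\neq0$. Thus $F=e^{t\|v_1\|^2}F_2(v_2)$. The norms of $F$ and $MF$ factor, so $F_2$ is extremal.
\end{proof}

\subsection{The one-dimensional inequalities}
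We use the following known result. Its first part is due to Beckner \cite{Beckner} in the Fourier case, and to Weissler \cite{Weissler} and Epperson \cite{Epperson} in general. The second part is Lieb's theorem \cite{Lieb}.

\begin{theorem}\label{teo:classical}
The algebra $\mathcal G$ is hypercontractive. For $1<p<2$, the nonzero functions at which the Euclidean Fourier transform attains its norm from $L^p(\RR^n)$ to $L^{p/(p-1)}(\RR^n)$ are exactly the Gaussians.
\end{theorem}

In particular, in the Fourier case the extremals of $\mathcal G$ have the form $ce^{tz^2+bz}$, with $t\in\RR$ and $b,c\in\CC$. We need the analogous statement for $\mathcal B_\delta$ (cf.~\cite{Fitouhi}). Since the cases of equality are essential for us, we give a proof. It adapts Janson's flow \cite{Janson} to nonintegral dimensions.

\begin{proposition}\label{prop:Bessel}
For every real $\delta\geq1$, the algebra $\mathcal B_\delta$ is hypercontractive. In the Fourier case, all its extremals have the form $ce^{tz^2}$, with $t\in\RR$ and $c\in\CC$.
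\end{proposition}

\begin{proof}
For $\delta=1$ we restrict Theorem~\ref{teo:classical} to even functions. Let $\delta>1$, and write $M=M_{\mathcal B_\delta}$. We regard elements of $\mathcal B_\delta$ as polynomials in $\tau=z^2$. In this variable the Dunkl Laplacian is $\mathcal D=4\tau\partial_\tau^2+2\delta\partial_\tau$.

Equip $\RR^2\times\RR^2$ with the probability density proportional to
\[
  |\det(\x,\y)|^{\delta-2}e^{-(\|\x\|^2+\|\y\|^2)/2},
\]
and put $X=\|\x\|^2$, $W=\langle\x,\y\rangle$, $Y=\|\y\|^2$. The variables $X$ and $Y$ are independent, with the law $\chi^2_\delta$. Coordinates of vectors will refer to the positively oriented orthonormal basis whose first element is $\x/\|\x\|$. Then $(y_1,y_2)$ is independent of $\x$, with density proportional to $|y_2|^{\delta-2}e^{-\|\y\|^2/2}$. For a polynomial $U$ in $X,W,Y$ set
\[
  \mathcal N_\y U=-\Delta_\y U-2(\delta-2)\partial_YU+\langle\y,\nabla_\y U\rangle,
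\]
and define $\mathcal N_\x$ symmetrically. Since $\partial_{y_2}U=2y_2\partial_YU$, integration by parts gives
\begin{equation}\label{eq:parts}
  \EE[\Psi\,\mathcal N_\y U]=\EE\langle\nabla_\y\Psi,\nabla_\y U\rangle
\end{equation}
for every $C^1$ function $\Psi$ which has polynomial growth together with its gradient. The boundary term at $y_2=0$ is $O(|y_2|^{\delta-1})$, so it vanishes. By symmetry, \eqref{eq:parts} also holds in the variable $\x$.

Let $F\neq0$ be a polynomial. For $0\leq s\leq1$ define
\begin{gather*}
  F_s=e^{(1-\omega^2)(1-s)\mathcal D/2}F,\qquad
  \boldsymbol\zeta_s=\sqrt s\,\x+\omega\sqrt{1-s}\,\y,\qquad
  \tau_s=\langle\boldsymbol\zeta_s,\boldsymbol\zeta_s\rangle,\\
  U=F_s(\tau_s),\qquad\Phi=\EE\big[|U|^q\,\big|\,\x\big],\qquad J(s)=\EE\,\Phi^{p/q}.
\end{gather*}
Then $J$ is continuous, $J(0)=\|MF\|_q^p$, and $J(1)=\|F\|_p^p$. With $\mathbf v=2F_s'(\tau_s)\boldsymbol\zeta_s$ we have
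\begin{align*}
  \nabla_\x U&=\sqrt s\,\mathbf v,
  &\mathcal N_\x U&=-s\,\mathcal DF_s(\tau_s)+\sqrt s\,\langle\x,\mathbf v\rangle,\\
  \nabla_\y U&=\omega\sqrt{1-s}\,\mathbf v,
  &\mathcal N_\y U&=-\omega^2(1-s)\mathcal DF_s(\tau_s)+\omega\sqrt{1-s}\,\langle\y,\mathbf v\rangle.
\end{align*}
Consequently,
\begin{equation}\label{eq:dsU}
  \partial_sU=\frac{\mathcal N_\x U}{2s}-\frac{\mathcal N_\y U}{2(1-s)},\qquad 0<s<1.
\end{equation}

The top-degree part of $U$, as a polynomial in $(y_1,y_2)$, is nonzero and does not depend on $\x$. By the equivalence of norms on polynomials of a fixed degree, $\Phi$ is bounded below by a positive constant, uniformly in $\x$ and locally uniformly in $s<1$. As $q\geq2$, we may differentiate $J$ and apply \eqref{eq:parts} to $\Psi=\Phi^{p/q-1}|U|^{q-2}\overline U$.

Off the null set $\{U=0\}$, put $\mathbf u=\mathbf v/U$ and $\mathbf a=\re\mathbf u$. The function $\Phi$ is radial in $\x$, and the conditional law of $\y$ does not change when $\x$ moves along a ray. Hence
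\[
  \nabla\Phi=q\sqrt s\;\EE\big[|U|^qa_1\,\big|\,\x\big]\,\frac{\x}{\|\x\|}.
\]
Write $\Theta_r(\mathbf u)=(r-1)\|\re\mathbf u\|^2+\|\im\mathbf u\|^2$. From $J'(s)=p\re\EE[\Psi\partial_sU]$, \eqref{eq:dsU}, and \eqref{eq:parts} we obtain
\[
  \frac2pJ'(s)=\EE\Big[\Phi^{p/q-1}|U|^q\big(\Theta_q(\mathbf u)-\Theta_q(\omega\mathbf u)\big)\Big]
  -(q-p)\,\EE\Big[\Phi^{p/q-2}\big(\EE[|U|^qa_1\,|\,\x]\big)^2\Big].
\]
By \eqref{eq:W}, $\Theta_q(\mathbf u)-\Theta_q(\omega\mathbf u)\geq\Theta_q(\mathbf u)-\Theta_p(\mathbf u)=(q-p)(a_1^2+a_2^2)$. By the Cauchy--Schwarz inequality, $(\EE[|U|^qa_1\,|\,\x])^2\leq\Phi\,\EE[|U|^qa_1^2\,|\,\x]$. Thus $J$ is nondecreasing, and
\begin{equation}\label{eq:deficit}
  \|F\|_p^p-\|MF\|_q^p\geq\frac{p(q-p)}2\int_0^1\EE\big[\Phi^{p/q-1}|U|^qa_2^2\big]\,ds\geq0 .
\end{equation}
This proves the inequality.

We turn to the Fourier case, in which
\[
   a_2=2\sqrt{(p-1)(1-s)}\;y_2\,\im\frac{F_s'(\tau_s)}{F_s(\tau_s)}.
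\]
Let $F\neq0$ be extremal, and let nonzero polynomials $F^j$ converge to $F$ in $L^p$. For $0<s<1$ the time $t=p(1-s)/2$ is smaller than $p/2$. Therefore the kernel in \eqref{eq:heat}, multiplied by $e^{\|\y\|^2/2}$, is bounded in $L^q(d\gamma)$, locally uniformly in $\z$. It follows that $F^j_s$ converges locally uniformly on $\CC$ to an entire function $F_s$.

The quantity $J(s)^{1/p}$ is a mixed norm of $U$ and is at most $\|F\|_p$. Applying this bound to $F^j-F^l$, we see that $(\Phi^j)^{1/q}$ is a Cauchy sequence in $L^p(s,\x)$. After passing to a subsequence, $\Phi^j$ converges almost everywhere to a finite limit. The left-hand side of \eqref{eq:deficit} for $F^j$ tends to zero. By Fatou's lemma, for almost every $s$ either $F_s\equiv0$, or $F_s'/F_s$ is almost surely real at $\tau_s$. Now
\[
   \tau_s=sX-(p-1)(1-s)Y+2\omega\sqrt{s(1-s)}\,W
\]
has an absolutely continuous law on $\CC$, and a meromorphic function which is real on a set of positive area is constant. Hence $F_s(\tau)=c_se^{t_s\tau}$ with $t_s\in\RR$, for almost every $s$.

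Finally, $F_s(\tau_s)\to F(X)$ in $L^p$ as $s\to1$. This is clear for polynomials, and it follows in general from the bound $\|U\|_p\leq J(s)^{1/p}\leq\|F\|_p$. So $c_se^{t_s\tau_s}\to F(X)$ almost surely along a sequence $s\to1$. Comparing two sample points with different values of $X$ and with $F(X)\neq0$, we see that $t_s$ and $c_s$ converge along this sequence. Thus $F(\tau)=ce^{t\tau}$.
\end{proof}

\section{Spectral models and factorization of the Mehler operator}\label{sec:models}

\subsection{The models}
Fix real numbers $\beta\geq1$ and $\delta\geq1$. For $\lambda=(\lambda_1,\ldots,\lambda_n)$ let $V(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|$. A \emph{model} consists of random points $\lambda_1<\dots<\lambda_n$, a random vector $\z$, and a random variable $a$. These three objects are independent, and the coordinates $z_i$ of $\z$ are independent, with laws $\gamma_{\delta_i}$. We use the following five families, indexed by $n\geq1$.

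\begin{enumerate}
\item[$\mathsf A_n$:] The density of $\lambda$ is proportional to $V(\lambda)^\beta\prod_ie^{-\lambda_i^2/2}$. We have $\z=(z_1,\ldots,z_n)$ with all $\delta_i=\beta$, and $a$ is a standard Gaussian variable.
\item[$\mathsf B_n$:] The $\lambda_i$ are positive, with density proportional to $V(\lambda)^\beta\prod_i\lambda_i^{\delta/2-1}e^{-\lambda_i/2}$. We have $\z=(z_1,\ldots,z_n)$ with all $\delta_i=\beta$, and $a=0$.
\item[$\mathsf B_n^*$:] The $\lambda_i$ are positive, with density proportional to $V(\lambda)^\beta\prod_i\lambda_i^{(\delta+\beta)/2-1}e^{-\lambda_i/2}$. We have $\z=(z_0,z_1,\ldots,z_n)$ with $\delta_0=\delta$ and $\delta_i=\beta$ for $i\geq1$, and $a=0$. The coordinate $z_0$ is attached to an additional fixed point $\lambda_0=0$, which is not included in $V(\lambda)$ or in $\prod_i\lambda_i$.
\item[$\mathsf D_n$:] This is $\mathsf B_n$ with $\delta=1$, together with an independent uniform sign $\varepsilon$. The sign is regarded as a part of the variable $\lambda$.
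\item[$\mathsf D_n^*$:] This is $\mathsf B_n^*$ with $\delta=1$.
\end{enumerate}

Put $\kappa=1$ for $\mathsf A_n$ and $\kappa=2$ for the other models. The \emph{basic functions} of a model and their bidegrees are
\begin{align*}
  \pi_j&=\sum_i\lambda_i^j\quad(j\geq1),&&\text{of bidegree }(\kappa j,0),\\
  m_j&=\sum_iz_i^2\lambda_i^j\quad(j\geq0),&&\text{of bidegree }(\kappa j,2),\\
  \eta&=\varepsilon\sqrt{\lambda_1\cdots\lambda_n}\quad\text{(only in $\mathsf D_n$)},&&\text{of bidegree }(n,0),\\
  \eta&=z_0\sqrt{\lambda_1\cdots\lambda_n}\quad\text{(only in $\mathsf D_n^*$)},&&\text{of bidegree }(n,1).
\end{align*}
In particular, $m_0=\|\z\|^2$. Write $\z=\varrho\theta$, where $\varrho=\|\z\|$. The variables $\lambda,\theta,\varrho,a$ are independent.

\begin{definition}
With a model $\mathsf X$ we associate three filtered algebras.
\begin{enumerate}
\item $\mathcal I(\mathsf X)$ is generated by the basic functions which do not depend on $\z$. A function of bidegree $(j,0)$ has degree $j$.
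\item $\mathcal A(\mathsf X)$ is generated by the basic functions other than $m_0$, evaluated at $(\lambda,\theta)$. A function of bidegree $(j,l)$ has degree $j$.
\item $\mathcal C(\mathsf X)$ is generated by $a$, of degree $1$, and by the basic functions evaluated at $(\lambda,\z)$. A function of bidegree $(j,l)$ has degree $j+l$.
\end{enumerate}
\end{definition}

For the model $\mathsf A_n$ with $\beta=1$, these are the orthogonal invariants of a Gaussian real symmetric matrix, of such a matrix and a unit vector, and of such a matrix, a Gaussian vector, and a Gaussian scalar.

We also need the algebra $\mathcal Z(\mathsf X)$ of polynomials in $(a,\z)$ which are even in each $z_i$, except that in $\mathsf D_n^*$ they need not be even in $z_0$. It is a tensor product of Bessel algebras and at most one Hermite algebra. By Lemma~\ref{lem:tensor}, Theorem~\ref{teo:classical}, and Proposition~\ref{prop:Bessel}, it is hypercontractive.

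\subsection{The factorization}

\begin{proposition}\label{prop:lift}
Let $\mathcal I,\mathcal A,\mathcal C,\mathcal Z$ be the algebras of one of the models.
\begin{enumerate}
\item[(i)] The operator $M_{\mathcal I}$ is the restriction of $M_{\mathcal A}$ to $\mathcal I$.
\item[(ii)] On $\mathcal C$ we have $M_{\mathcal C}=M_{\mathcal A}M_{\mathcal Z}$. Here $M_{\mathcal Z}$ acts in $(a,\z)$ for fixed $\lambda$, and $M_{\mathcal A}$ acts in $(\lambda,\theta)$ for fixed $(a,\varrho)$.
\item[(iii)] If $\mathcal A$ is hypercontractive, then so are $\mathcal I$ and $\mathcal C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal E^{j,l}$ be the span of the monomials in the basic functions which have bidegree $(j,l)$. Its elements are homogeneous polynomials of degree $l$ in $\z$. Consider the operator
\[
   L=\sum_i\Big(\partial_{z_i}^2+\frac{\delta_i-1}{z_i}\partial_{z_i}\Big).
\]
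We first check that
\begin{equation}\label{eq:stable}
   L\,\mathcal E^{j,l}\subseteq\mathcal E^{j,l-2}.
\end{equation}
By the product rule it suffices to compute $L$ on the basic functions, and the scalar products of their gradients in $\z$. With $\bar\delta=\sum_i\delta_i$ we have
\[
   Lm_0=2\bar\delta,\qquad Lm_j=2\beta\pi_j\quad(j\geq1),\qquad
   \langle\nabla m_i,\nabla m_j\rangle=4m_{i+j}.
\]
In the model $\mathsf D_n^*$ we also have
\[
  L\eta=0,\qquad\langle\nabla\eta,\nabla m_0\rangle=2\eta,\qquad
  \langle\nabla\eta,\nabla m_j\rangle=0\quad(j\geq1),
\]
and $\langle\nabla\eta,\nabla\eta\rangle=\lambda_1\cdots\lambda_n\in\mathcal E^{2n,0}$ by Newton's identities. This proves \eqref{eq:stable}.

Put $\mathcal Y^{j,l}=\mathcal E^{j,l}\cap\ker L$. For $Y\in\mathcal Y^{j,l}$ we have
\[
   L(\|\z\|^{2i}Y)=2i(2i+2l+\bar\delta-2)\|\z\|^{2i-2}Y.
\]
Together with \eqref{eq:stable}, this gives by induction on $l$ the harmonic decomposition
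\begin{equation}\label{eq:Fischer}
   \mathcal E^{j,l}=\sum_{0\leq i\leq l/2}\|\z\|^{2i}\,\mathcal Y^{j,l-2i}.
\end{equation}
Note that the first index is the same on both sides. An analogous decomposition holds for the polynomials in $\z$ which belong to $\mathcal Z$. On these polynomials the operator $L-\langle\z,\nabla\rangle$ is symmetric, and a homogeneous element of $\ker L$ of degree $l$ is an eigenfunction with eigenvalue $-l$. Hence homogeneous elements of $\ker L$ of different degrees are orthogonal in $L^2(\z)$, and therefore also in $L^2(\theta)$.

Let $\mathcal K^{j,l}$ be the orthogonal complement of $\sum_{j'<j}\mathcal Y^{j',l}$ in $\sum_{j'\leq j}\mathcal Y^{j',l}$, with respect to $L^2(\lambda,\theta)$. The spaces $\mathcal K^{j,l}$ are mutually orthogonal. By \eqref{eq:Fischer}, their restrictions to the sphere with $j\leq m$ span $\mathcal A_{\leq m}$. Therefore
\begin{equation}\label{eq:HA}
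   \mathcal H_j(\mathcal A)=\bigoplus_l\mathcal K^{j,l},
   \qquad\mathcal H_j(\mathcal I)=\mathcal K^{j,0}.
\end{equation}
This proves (i).

Let $\ell_{i,l}$, $i\geq0$, be the orthogonal polynomials in $\varrho^2$ for the law of $\varrho$ weighted by $\varrho^{2l}$. Let $h_r$ be the Hermite polynomials, where only $r=0$ is used if $a=0$. Consider the functions
\begin{equation}\label{eq:basis}
   F=h_r(a)\,\ell_{i,l}(\varrho^2)\,Y(\lambda,\z)
    =h_r(a)\,\ell_{i,l}(\varrho^2)\varrho^l\,Y(\lambda,\theta),
   \qquad Y\in\mathcal K^{j,l}.
\end{equation}
Functions with different indices $(r,i,j,l)$ are orthogonal. By \eqref{eq:Fischer}, those with $r+2i+l+j\leq m$ span $\mathcal C_{\leq m}$. Thus
\[
   M_{\mathcal C}F=\omega^{r+2i+l+j}F .
\]
For fixed $\lambda$, the function \eqref{eq:basis} belongs to $\mathcal Z_{\leq r+2i+l}$. By the harmonic decomposition in $\mathcal Z$, it is orthogonal to all elements of $\mathcal Z$ of lower degree. So $M_{\mathcal Z}F=\omega^{r+2i+l}F$. For fixed $(a,\varrho)$, it belongs to $\mathcal H_j(\mathcal A)$ by \eqref{eq:HA}, so $M_{\mathcal A}F=\omega^jF$. This proves (ii).

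The part of (iii) concerning $\mathcal I$ follows from (i). Let $F\in\mathcal C$ and $H=M_{\mathcal Z}F\in\mathcal C$. We use successively the hypercontractivity of $\mathcal A$, H\"older's inequality in $\theta$, Minkowski's inequality, and the hypercontractivity of $\mathcal Z$:
\begin{equation}\label{eq:chain}
\begin{split}
  \|M_{\mathcal C}F\|_q
  &\leq\big\|\|H\|_{L^p(\lambda,\theta)}\big\|_{L^q(a,\varrho)}
   \leq\Big\|\big\|\|H\|_{L^q(\theta)}\big\|_{L^p(\lambda)}\Big\|_{L^q(a,\varrho)}\\
  &\leq\big\|\|H\|_{L^q(a,\varrho,\theta)}\big\|_{L^p(\lambda)}
   \leq\|F\|_p .
\end{split}
\end{equation}
The proposition follows.
\end{proof}

\subsection{Deleting a row and a column}
We now identify the algebra $\mathcal A$ of a model with the algebra $\mathcal C$ of a smaller one. The distributional part of this identification is known. It is the computation behind the Dixon--Anderson integral \cite{Anderson} and the matrix models of \cite{DE,FR}. We include it because we also have to keep track of the degrees.

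\begin{lemma}\label{lem:residues}
Let $\nu_1<\dots<\nu_d$ and $R(t)=\prod_i(t-\nu_i)$. Define a monic polynomial $S$ by one of the formulas
\[
 {\rm(a)}\ \ \frac SR=\sum_i\frac{y_i}{t-\nu_i},\qquad
 {\rm(b)}\ \ \frac SR=1-\sum_i\frac{y_i}{t-\nu_i},\qquad
 {\rm(c)}\ \ \frac SR=t-a-\sum_i\frac{y_i}{t-\nu_i},
\]
where $y_i>0$, $a\in\RR$, and $\sum_iy_i=1$ in case {\rm(a)}. The parameters correspond bijectively to the configurations $\sigma$ of zeros of $S$ with one zero in each interval $(\nu_i,\nu_{i+1})$, one more in $(\nu_d,\infty)$ in cases {\rm(b)} and {\rm(c)}, and one more in $(-\infty,\nu_1)$ in case {\rm(c)}. Moreover, $y_i=|S(\nu_i)/R'(\nu_i)|$, and the measures $dy_1\cdots dy_{d-1}$, $dy$, and $da\,dy$, respectively, correspond to $V(\sigma)V(\nu)^{-1}d\sigma$.
\end{lemma}

\begin{proof}
The formula for $y_i$ and the bijection follow by computing the residues and counting sign changes. The map from the zeros of a monic polynomial to its coefficients has Jacobian $V(\sigma)$. The linear map sending $y$ to the coefficients of $\sum_iy_iR(t)/(t-\nu_i)$ has determinant $\pm V(\nu)$. Indeed, its composition with evaluation at $\nu_1,\ldots,\nu_d$ is diagonal, with determinant $\prod_iR'(\nu_i)=\pm V(\nu)^2$. This settles (b). In (a) the leading coefficient is $\sum_iy_i$, and in (c) the additional coefficient is $-a-\sum_i\nu_i$, so the Jacobian is the same.
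\end{proof}

\begin{proposition}\label{prop:delete}
Let $(\mathsf X,\mathsf X')$ be one of the pairs
\[
  (\mathsf A_n,\mathsf A_{n-1}),\ (\mathsf B_n,\mathsf B_{n-1}^*),\ (\mathsf D_n,\mathsf D_{n-1}^*)\quad(n\geq2),
  \qquad(\mathsf B_n^*,\mathsf B_n),\ (\mathsf D_n^*,\mathsf D_n)\quad(n\geq1).
\]
The two models can be realized on one probability space in such a way that $\mathcal A(\mathsf X)=\mathcal C(\mathsf X')$, with the same filtration.
\end{proposition}

\begin{proof}
We keep the notation $(\lambda,\theta)$ for $\mathsf X$, and construct the variables $(\mu,\z,a)$ of $\mathsf X'$. The vector $u=(\theta_i^2)_i$ has density proportional to $\prod_iu_i^{\delta_i/2-1}$ on the simplex. Let $P$ be the monic polynomial whose zeros are the $\lambda_i$, including $\lambda_0=0$ if $\mathsf X$ is starred. Define the monic polynomial $Q$ by
\begin{equation}\label{eq:QP}
   \frac{Q(t)}{P(t)}=\sum_i\frac{u_i}{t-\lambda_i}=\sum_{j\geq0}\frac{m_j(\lambda,\theta)}{t^{j+1}}.
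\end{equation}
Let $\mu_1<\mu_2<\cdots$ be the zeros of $Q$, and put $\Pi=\prod_{i,j\geq1}|\lambda_i-\mu_j|$. All densities below are written up to constant factors, and products run over indices $i\geq1$.

\emph{The pair $(\mathsf A_n,\mathsf A_{n-1})$.} By Lemma~\ref{lem:residues}(a), $\prod u_i=\Pi/V(\lambda)^2$, and the density of $(\lambda,\mu)$ on the set of interlacing configurations is
\[
   e^{-\pi_2(\lambda)/2}\,V(\lambda)V(\mu)\Pi^{\beta/2-1}.
\]
Define $a$ and $y_i$ by
\begin{equation}\label{eq:PQ_A}
   \frac{P(t)}{Q(t)}=t-a-\sum_i\frac{y_i}{t-\mu_i}.
\end{equation}
Expanding at infinity, we get
\begin{equation}\label{eq:traces_A}
  \pi_1(\lambda)=\pi_1(\mu)+a,\qquad\pi_2(\lambda)=\pi_2(\mu)+a^2+2\sum_iy_i .
\end{equation}
By Lemma~\ref{lem:residues}(c), $\Pi=V(\mu)^2\prod y_i$ and $V(\lambda)\,d\lambda=V(\mu)\,da\,dy$. Hence the density of $(\mu,a,y)$ is
\[
   V(\mu)^\beta e^{-\pi_2(\mu)/2}\,e^{-a^2/2}\prod y_i^{\beta/2-1}e^{-y_i}.
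\]
Setting $z_i=\pm\sqrt{2y_i}$, with independent uniform signs, we obtain the model $\mathsf A_{n-1}$.

\emph{The pair $(\mathsf B_n,\mathsf B_{n-1}^*)$.} In the same way, the density of $(\lambda,\mu)$ is
\[
   e^{-\pi_1(\lambda)/2}\Big(\prod\lambda_i\Big)^{\delta/2-1}V(\lambda)V(\mu)\Pi^{\beta/2-1}.
\]
Put $\mu_0=0$ and define $y_0,\ldots,y_{n-1}$ by
\begin{equation}\label{eq:PQ_B}
   \frac{P(t)}{tQ(t)}=1-\sum_i\frac{y_i}{t-\mu_i},
   \qquad\text{so that}\qquad\pi_1(\lambda)=\pi_1(\mu)+\sum_iy_i .
\end{equation}
By Lemma~\ref{lem:residues}(b),
\[
  \prod\lambda_i=y_0\prod\mu_i,\qquad\Pi=V(\mu)^2\prod\mu_iy_i,\qquad
  V(\lambda)\,d\lambda=V(\mu)\Big(\prod\mu_i\Big)dy .
\]
Hence the density of $(\mu,y)$ is
\[
   V(\mu)^\beta\Big(\prod\mu_i^{(\delta+\beta)/2-1}e^{-\mu_i/2}\Big)\,
   y_0^{\delta/2-1}e^{-y_0/2}\prod y_i^{\beta/2-1}e^{-y_i/2}.
\]
Setting $z_i=\pm\sqrt{y_i}$, we obtain the model $\mathsf B_{n-1}^*$.

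\emph{The pair $(\mathsf B_n^*,\mathsf B_n)$.} Now $Q$ has $n$ zeros, and Lemma~\ref{lem:residues}(a) gives
\[
  u_0=\frac{\prod\mu_i}{\prod\lambda_i},\qquad
  \prod u_i=\frac{\Pi}{V(\lambda)^2\prod\lambda_i},\qquad
  du=\frac{V(\mu)}{V(\lambda)\prod\lambda_i}\,d\mu .
\]
The powers of $\prod\lambda_i$ cancel, and the density of $(\lambda,\mu)$ is
\[
   e^{-\pi_1(\lambda)/2}\Big(\prod\mu_i\Big)^{\delta/2-1}V(\lambda)V(\mu)\Pi^{\beta/2-1}.
\]
Define $y_1,\ldots,y_n$ by \eqref{eq:PQ_B}. There is now no pole at the origin, because $P(0)=0$. By Lemma~\ref{lem:residues}(b), $\Pi=V(\mu)^2\prod y_i$ and $V(\lambda)\,d\lambda=V(\mu)\,dy$. The density of $(\mu,y)$ is therefore
\[
   V(\mu)^\beta\Big(\prod\mu_i^{\delta/2-1}e^{-\mu_i/2}\Big)\prod y_i^{\beta/2-1}e^{-y_i/2}.
\]
Setting $z_i=\pm\sqrt{y_i}$, we obtain the model $\mathsf B_n$.

It remains to compare the algebras. In $P$ and in $Q$, give degree $\kappa j$ to the $j$th coefficient after the leading one. By Newton's identities and \eqref{eq:QP}, each generator $\pi_j(\lambda)$, $m_j(\lambda,\theta)$ of $\mathcal A(\mathsf X)$ is a weighted homogeneous polynomial of the same degree in these coefficients, and conversely. Next,
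\[
   \sum_i\frac{z_i^2}{t-\mu_i}=\sum_{j\geq0}\frac{m_j(\mu,\z)}{t^{j+1}}.
\]
So, by Newton's identities and \eqref{eq:PQ_A} or \eqref{eq:PQ_B}, the same is true of the generators $a$, $\pi_j(\mu)$, $m_j(\mu,\z)$ of $\mathcal C(\mathsf X')$, whose degrees are $1$, $\kappa j$, and $\kappa j+2$. Thus the two filtered algebras coincide for the three pairs above.

For the pairs of type $\mathsf D$ we use the same constructions with $\delta=1$. For $(\mathsf D_n,\mathsf D_{n-1}^*)$ we take $\varepsilon$ as the sign of $z_0$. For $(\mathsf D_n^*,\mathsf D_n)$ we take $\varepsilon$ to be the sign of $\theta_0$. Then, respectively,
\begin{equation}\label{eq:Pf}
  \varepsilon\sqrt{\lambda_1\cdots\lambda_n}=z_0\sqrt{\mu_1\cdots\mu_{n-1}},\qquad
  \theta_0\sqrt{\lambda_1\cdots\lambda_n}=\varepsilon\sqrt{\mu_1\cdots\mu_n}.
\end{equation}
Hence the additional generators coincide, and they have degree $n$ in both algebras.
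\end{proof}

\section{Proof of the sharp inequalities}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{teo:hyper}]
The case $\omega=0$ is trivial. We may assume that $q\geq2$. Indeed, the adjoint of $M_\omega$ is $M_{\overline\omega}$, and on passing to the dual quadratic forms we see that \eqref{eq:W} for $(p,q,\omega)$ is equivalent to \eqref{eq:W} for $(q',p',\overline\omega)$, where primes denote conjugate exponents. If $q<2$, then $p'>2$.

The algebras $\mathcal A(\mathsf A_1)$ and $\mathcal A(\mathsf D_1)$ are copies of $\mathcal G$, and $\mathcal A(\mathsf B_1)$ is a copy of $\mathcal B_\delta$. They are hypercontractive by Theorem~\ref{teo:classical} and Proposition~\ref{prop:Bessel}. For each pair $(\mathsf X,\mathsf X')$ of Proposition~\ref{prop:delete}, the hypercontractivity of $\mathcal A(\mathsf X')$ implies that of $\mathcal C(\mathsf X')=\mathcal A(\mathsf X)$, by Proposition~\ref{prop:lift}. By induction, $\mathcal A(\mathsf X)$ is hypercontractive for every model. Hence so is $\mathcal I(\mathsf X)$.

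Consider the systems $A_{n-1}$, $B_n$, and $D_n$ in $\RR^n$, and put
\[
   \beta=2k(e_1-e_2)\geq1,\qquad\delta=2k(\sqrt2e_1)+1\geq1,
\]
whenever these roots are present. Let $\x$ have the law $\gamma$. For $A_{n-1}$, the ordered coordinates $x_i$ are distributed as $\lambda$ in $\mathsf A_n$. For $B_n$ and $D_n$, the ordered squares $x_i^2$ are distributed as $\lambda$ in $\mathsf B_n$ and $\mathsf D_n$, with $\varepsilon$ equal to the sign of $x_1\cdots x_n$. The invariant polynomials are generated by the power sums of the $x_i$ for $A_{n-1}$, by the power sums of the $x_i^2$ for $B_n$, and by the latter together with $x_1\cdots x_n$ for $D_n$. So, with the usual degree, they form the filtered algebras $\mathcal I(\mathsf A_n)$, $\mathcal I(\mathsf B_n)$, and $\mathcal I(\mathsf D_n)$. By Lemma~\ref{lem:Mehler}, the operator of each of them is $M_\omega$.

The algebra $\mathcal I(\mathsf A_n)$ is the tensor product of $\mathcal G$ and the algebra of invariants on the hyperplane $x_1+\dots+x_n=0$ spanned by $A_{n-1}$. So this last algebra is hypercontractive too.

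In general, write $\RR^N=\mathfrak a_0\oplus\mathfrak a_1\oplus\dots\oplus\mathfrak a_m$, where $G$ acts trivially on $\mathfrak a_0$, and $\mathfrak a_1,\ldots,\mathfrak a_m$ are spanned by the irreducible components of $\mathcal R$. The measure $\gamma$ and the algebra of invariants factor accordingly, and Lemma~\ref{lem:tensor} finishes the proof.
\end{proof}

By Lemma~\ref{lem:reduction} and density, the Fourier case of Theorem~\ref{teo:hyper} gives \eqref{eq:HY} for all invariant $f\in L^p(dw)$.

\begin{proof}[Proof of Corollary~\ref{coro:main}]
For (i), put $u=1/p$ and take logarithms in \eqref{eq:HY}:
\[
  \log\frac{\|\mathcal Ff\|_{L^{1/(1-u)}(dw)}}{\|f\|_{L^{1/u}(dw)}}
  \leq(1-2u)\log\mathbf c_k+\frac{\mathbf N}2\big((1-u)\log(1-u)-u\log u\big).
\]
Both sides vanish at $u=\frac12$. Their right derivatives at this point are $-h(|\mathcal Ff|^2)-h(|f|^2)$ and $-2\log\mathbf c_k-\mathbf N(1-\log2)$, which gives (i). Equality holds for the normalized function $g_0$.

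For (ii), apply \eqref{eq:HY} with the exponent $r'$ to $\mathcal Ff\cdot\mathcal Fg$, using $\mathcal F^{-1}\varphi(\x)=\mathcal F\varphi(-\x)$. Then use H\"older's inequality with $1/r'=1/p_1'+1/p_2'$, and apply \eqref{eq:HY} to $f$ and to $g$. An exponent equal to $2$ is covered by the Plancherel theorem. The powers of $\mathbf c_k$ cancel, because $1/p_1+1/p_2+1/r'=2$. Every step is an equality for $f=g_0^{p_1'}$ and $g=g_0^{p_2'}$.
\end{proof}

\section{Extremal functions}\label{sec:extremal}

Throughout this section we are in the Fourier case \eqref{eq:Fourier_case}.

\begin{lemma}\label{lem:slices}
Let $\mathsf X'$ be one of the models $\mathsf A_{n-1}$, $\mathsf B_{n-1}^*$, $\mathsf D_{n-1}^*$, with variables $(\mu,\z,a)$, and let $F$ be extremal for $\mathcal C(\mathsf X')$. Then, for almost every $\mu$, the function $F(\mu,\cdot)$ has, respectively, the form
\[
   c\,e^{t\|\z\|^2+t_0a^2+ba},\qquad c\,e^{t\|\z\|^2},\qquad c\,e^{t\|\z\|^2+b_0z_0},
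\]
where $t,t_0,b_0\in\RR$ and $b,c\in\CC$ may depend on $\mu$.
\end{lemma}

\begin{proof}
Each expression in \eqref{eq:chain} is a seminorm of $F$ bounded by $\|F\|_p$. So \eqref{eq:chain}, with $\mu$ in place of $\lambda$, extends to the closure of $\mathcal C$, and for an extremal $F$ it consists of equalities. The last equality shows that $F(\mu,\cdot)$ is extremal for $\mathcal Z$, for almost every $\mu$. We remove the Bessel variables one at a time by Lemma~\ref{lem:tensor} and Proposition~\ref{prop:Bessel}, and then apply Theorem~\ref{teo:classical}. This gives
\[
   F(\mu,\cdot)=c\exp\Big(\sum_it_iz_i^2\Big),\qquad t_i\in\RR,
\]
multiplied by $e^{t_0a^2+ba}$ in $\mathsf A_{n-1}$, and by $e^{b_0z_0}$, $b_0\in\CC$, in $\mathsf D_{n-1}^*$.

Since $p<q$, equality in the second step of \eqref{eq:chain} shows that $|H|$ does not depend on $\theta$. Suppose that $c\neq0$. By \eqref{eq:Gauss_image} and \eqref{eq:Gauss_image2}, the coefficients $t_i^*$ of the $z_i^2$ are then all equal, and $\re b_0^*=0$ in the last model. Hence the coefficients $t_i$ of the $z_i^2$ are equal. As $\omega$ is purely imaginary, $b_0$ is real.
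\end{proof}

\begin{proposition}\label{prop:irreducible}
Let $(\mathcal R,k)$ be admissible, with $\mathcal R$ irreducible and spanning $\RR^N$. Then every extremal $F$ of the algebra of invariant polynomials has the form $ce^{t\|\x\|^2}$, with $t\in\RR$.
\end{proposition}

\begin{proof}
For $B_1$ this is Proposition~\ref{prop:Bessel}. For $A_{n-1}$ we extend $F$ to $\RR^n$ so that it is constant in the direction $(1,\ldots,1)$. The extension is still extremal. Thus in every remaining case $F$ is extremal for $\mathcal I(\mathsf X)$, where $\mathsf X$ is $\mathsf A_n$, $\mathsf B_n$, or $\mathsf D_n$. By Propositions~\ref{prop:lift}(i) and~\ref{prop:delete}, it is extremal for $\mathcal C(\mathsf X')$, and Lemma~\ref{lem:slices} applies.

We regard $F$ as a function on the open Weyl chamber
\[
  x_1<\dots<x_n,\qquad 0<x_1<\dots<x_n,\qquad\text{or}\qquad|x_1|<x_2<\dots<x_n,
\]
with $\lambda_i=x_i$ in the first case and $\lambda_i=x_i^2$ in the others. Let $O_\mu$ be the open subset of the chamber on which $\lambda_1<\mu_1<\lambda_2<\dots<\mu_{n-1}<\lambda_n$. Given $\mu$, the point $\x$ has a density which is positive almost everywhere on $O_\mu$. By Lemma~\ref{lem:slices}, together with \eqref{eq:traces_A}, \eqref{eq:PQ_B}, and \eqref{eq:Pf}, for almost every $\mu$ we have
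\begin{equation}\label{eq:local}
   F(\x)=c\exp\big(t\|\x\|^2+\psi(\x)\big)\qquad\text{almost everywhere on }O_\mu .
\end{equation}
Here $t$ is real. The function $\psi$ is a polynomial in $x_1+\dots+x_n$ for $A_{n-1}$, is zero for $B_n$, and is a real multiple of $x_1\cdots x_n$ for $D_n$.

Each point of the chamber lies in $O_\mu$ for a nonempty open set of $\mu$. So the sets $O_\mu$ on which \eqref{eq:local} holds cover the chamber. The right-hand side of \eqref{eq:local} is entire, and the chamber is connected. Hence a single formula \eqref{eq:local} holds almost everywhere on the chamber, and by invariance on $\RR^n$.

For $B_n$ this is the assertion. For $A_{n-1}$ we restrict the formula to the hyperplane $x_1+\dots+x_n=0$. For $D_n$ we have $n\geq4$, so the condition $F\in L^p(d\gamma)$ forces $\psi=0$ unless $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
The inequality was proved in Section~\ref{sec:proof}. Write $\x=\x_0+\dots+\x_m$ with $\x_j\in\mathfrak a_j$. The representations of $G$ on $\mathfrak a_1,\ldots,\mathfrak a_m$ are irreducible, nontrivial, and pairwise inequivalent. Therefore the invariant Gaussians are exactly the functions
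\begin{equation}\label{eq:extremals}
   f(\x)=f_0(\x_0)\prod_{j=1}^me^{-a_j\|\x_j\|^2},
\end{equation}
where $a_j>0$ and $f_0$ is a Gaussian on $\mathfrak a_0$. Each factor gives equality in \eqref{eq:HY} on its own subspace. For $f_0$ this is Theorem~\ref{teo:classical}. For the other factors it follows from \eqref{eq:transfer} with $F=1$, since \eqref{eq:HY} is invariant under dilations. The transform, the norms, and the constant all factor, so equality holds for $f$.

Conversely, suppose that an invariant $f\neq0$ gives equality in \eqref{eq:HY}, and write $f(\x)=F(\sqrt p\,\x)g_0(\x)$. By \eqref{eq:transfer}, $F$ is extremal. Applying Lemma~\ref{lem:tensor} and Proposition~\ref{prop:irreducible} to one component at a time, we get
\[
   F(\x)=F_0(\x_0)\prod_{j=1}^me^{t_j\|\x_j\|^2},
\]
where the $t_j$ are real and $F_0$ is extremal for the Gaussian measure on $\mathfrak a_0$. Integrability gives $t_j<1/(2p)$. By Theorem~\ref{teo:classical}, $f$ has the form \eqref{eq:extremals}.
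\end{proof}

\end{document}
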